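\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{pro}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{Counting and Limit Theorems for Temporal Tree-Child Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tree-child network is temporal (or rankable) if its events can be ordered in time. We solve the counting problem for this class, for which even the exponential growth rate was unknown. The number of temporal tree-child networks with $n$ leaves is asymptotic to $\gamma\,(27/4)^n e^{3a_1(3n)^{1/3}}n!^2$, where $\gamma>0$ is a constant and $a_1$ is the largest zero of the Airy function. For a uniformly random network from the class, we obtain normal limit laws for the numbers of reticulation nodes and of tridents, and a Poisson limit law for the number of cherries. All results are derived from the mixed factorial moments of two patterns on the fringe.
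\end{abstract}

\noindent{\it Keywords:} Phylogenetic network, temporal network, hybridization network, asymptotic enumeration, stretched exponential, method of moments.

\medskip
\noindent{\it Mathematics subject classification (2020):} 05A16, 05C30, 60C05, 60F05, 92D15.

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages can both split and hybridize. In order to understand a typical network from a given class, one usually has to count the class first. This has been achieved for {\it tree-child networks}. McDiarmid, Semple and Welsh \cite{McSeWe} found the superexponential growth of their number, Fuchs, Yu and Zhang \cite{FuYuZh} found its order of magnitude, and a complete asymptotic expansion was recently given in \cite{Airy}. See \cite{FuYu,YuZh} for recent work in which the number of reticulations is prescribed.

However, a tree-child network need not describe a possible history, since the two parents of a hybrid must have lived at the same time. Networks which respect this constraint are called {\it temporal}; see \cite{BaSeSt}. Bienvenu, Lambert and Steel \cite{BiLaSt} showed that temporal tree-child networks are easy to count once the order of their events is recorded, and Fuchs, Liu and Yu \cite{FuLiYu} proved limit laws for patterns in these {\it ranked} networks. The count without the ranking has remained open. The closest results known to us treat small subclasses: Fuchs, Steel and Zhang \cite{FuStZh} considered networks with few reticulations (at most $o(n^{1/3})$ for $n$ leaves), and Agranat-Tamir et al.\ \cite{AgFu} considered time-consistent galled trees.

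In this paper, we count the whole class and describe its typical members. We first fix the terminology. A (rooted, binary) {\it phylogenetic network} with $n$ leaves is a directed acyclic graph without parallel edges whose nodes are of the following types:
\begin{itemize}
\item one {\it root}, with no parent and one child;
\item $n$ {\it leaves}, with one parent and no child, which carry the labels $1,\ldots,n$;
\item {\it tree nodes}, with one parent and two children;
\item {\it reticulation nodes}, with two parents and one child.
\end{itemize}
Networks are identified up to isomorphisms that preserve the labels.

\begin{Def}
A network is tree-child if each node other than a leaf has a child which is a tree node or a leaf. It is temporal if times can be assigned to its nodes so that time is constant along the edges entering reticulation nodes and strictly increases along all other edges.
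\end{Def}

Temporal tree-child networks are also known as {\it hybridization networks}. In a tree-child network, a reticulation node and its two parents form a {\it reticulation event}, and each remaining tree node is a {\it branching event}. Sorting the events by time shows that the temporal tree-child networks are exactly those which can be grown from a single edge by the following two operations, the leaves being labeled at the end:
\begin{itemize}
\item give a leaf two new leaves as children;
\item give two distinct leaves a new common child, and then attach one new leaf to each of these three nodes.
\end{itemize}
These are the {\it rankable} networks of \cite{BiLaSt,FuLiYu}, and an admissible order of the events is a {\it ranking}. Each event increases the number of leaves by one, so there are $n-1$ events.

Let $H_n$ be the number of temporal tree-child networks with $n$ leaves. Let ${\rm TC}_n$ and ${\rm RTC}_n$ be the numbers of tree-child networks and ranked tree-child networks, respectively. By \cite{FuYuZh} and \cite{BiLaSt},
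\begin{equation}\label{known}
{\rm TC}_n=\Theta\left(n^{-5/3}\,12^n\,e^{a_1(3n)^{1/3}}\,n!^2\right)\qquad\text{and}\qquad{\rm RTC}_n=\frac{n!\,(n-1)!^2}{2^{n-1}},
\end{equation}
where $a_1=-2.33810\ldots$ is the largest zero of the Airy function ${\rm Ai}$. The obvious bounds ${\rm RTC}_n/(n-1)!\leq H_n\leq{\rm TC}_n$ only place the exponential growth rate of $H_n/n!^2$ between $1/2$ and $12$. Our main result gives the first-order asymptotics.

\begin{thm}\label{thm-count}
There is a constant $\gamma>0$ such that
\[
H_n\sim\gamma\left(\frac{27}{4}\right)^{n}e^{3a_1(3n)^{1/3}}\,n!^2,\qquad(n\rightarrow\infty).
\]
\end{thm}

We also obtain an exact recurrence, which computes $H_n$ with ${\mathcal O}(n^2)$ arithmetic operations; see (\ref{forward}). The sequence starts with $1,1,6,105,3930,261765,27662040$. Comparing Theorem~\ref{thm-count} with (\ref{known}) yields the following.

\begin{cor}
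The proportion of tree-child networks with $n$ leaves which are temporal is
\[
\Theta\left(n^{5/3}\,(9/16)^n\,e^{2a_1(3n)^{1/3}}\right).
\]
The average number of rankings of a temporal tree-child network with $n$ leaves is asymptotic to $2\gamma^{-1}n^{-2}(2/27)^n e^{-3a_1(3n)^{1/3}}n!$.
\end{cor}

Now choose one of the $H_n$ networks uniformly at random. Let $B_n$ be its number of branching events, so that it has $n-1-B_n$ reticulation nodes. The next result shows that almost all networks lie far from the range treated in \cite{FuStZh}.

\begin{thm}\label{thm-ret}
We have
\[
\frac{B_n-\frac13\log n}{\sqrt{\frac13\log n}}\stackrel{d}{\longrightarrow}N(0,1),\qquad(n\rightarrow\infty).
\]
\end{thm}

Finally, an event all of whose outgoing edges end in leaves is called a {\it cherry} if it is a branching event, and a {\it trident} if it is a reticulation event. Let $C_n$ and $T_n$ be their numbers in the random network.

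\begin{thm}\label{thm-pat}
As $n\rightarrow\infty$,
\[
C_n\stackrel{d}{\longrightarrow}{\rm Poisson}(2/27)\qquad\text{and}\qquad\frac{T_n-2n/27}{\sqrt{26n/729}}\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{thm}

Thus, forgetting the ranking keeps the types of the limit laws from \cite{BiLaSt,FuLiYu} but changes all their parameters:

\begin{center}
\begin{tabular}{c|c|c|c}
 & branching events & cherries & tridents \\ \hline\hline
ranked & $N(\log n,\log n)$ & ${\rm Poisson}(1/4)$ & $N(n/7,\,24n/637)$ \\ \hline
temporal & $N(\frac13\log n,\frac13\log n)$ & ${\rm Poisson}(2/27)$ & $N(2n/27,\,26n/729)$
\end{tabular}
\end{center}

We end this section with the plan of the proofs. As in \cite{FuLiYu}, we consider fringe patterns and their moments. There, the number of networks is known and the moments are sought. Here, the number of networks is sought as well. In Section~\ref{sec-mom}, the mixed moments of cherries and tridents give a triangular equation for $H_n$, for which we prove a transfer lemma. In Section~\ref{sec-count}, we construct the two comparison sequences that this lemma needs. In Section~\ref{sec-laws}, we return to the moments and prove the limit laws. Section~\ref{con} contains some open questions.

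Two ideas are borrowed from other work. Inclusion--exclusion over the last events is the method of Robinson \cite{Ro} and Liskovets \cite{Li} for acyclic digraphs and automata. Enclosing a solution between sub- and supersolutions of Airy type is due to Elvey Price, Fang and Wallner \cite{ElFaWa}. In contrast to their argument, our comparison sequences solve the two-parameter recurrence exactly, so only a sign on its boundary has to be checked. A monotonicity property then gives an asymptotic equivalent rather than a $\Theta$-estimate.

\section{Moments of Patterns}\label{sec-mom}

Throughout, $y>0$ is a weight for branching events. We write $H_n(y)=\sum_N y^{B(N)}$, where $N$ runs over the temporal tree-child networks with $n$ leaves and $B(N)$ is the number of branching events of $N$. In particular, $H_1(y)=1$. In this section and the next, we often omit the argument $y$. We use $x^{\underline{k}}$ for the falling factorial.

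\begin{lmm}\label{mixed}
Let $C(N)$ and $T(N)$ be the numbers of cherries and tridents of $N$. For $c,t\geq0$ with $2c+3t\leq n$,
\[
\sum_N y^{B(N)}\,C(N)^{\underline{c}}\;T(N)^{\underline{t}}=\frac{y^c\,n^{\underline{2c+3t}}}{2^{c+t}}\,H_{n-c-t}(y).
\]
\end{lmm}

\begin{proof}
The left-hand side counts networks with a list of $c$ distinct cherries and a list of $t$ distinct tridents. The leaf sets of these events are disjoint. Their labels form $c$ pairs and $t$ triples, and each triple has one distinguished element, the child of the reticulation node. There are $n^{\underline{2c+3t}}/2^{c+t}$ ways to choose these labels.

Fix such a choice. Nothing is attached below the listed events, so they can be postponed to the end of the growth process and then undone. We give the leaf which replaces a cherry the smaller of its two labels, and the two leaves which replace a trident the corresponding undistinguished labels. The result is a temporal tree-child network on a fixed set of $n-c-t$ labels, with $c$ fewer branching events. Attaching the events again inverts this map.
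\end{proof}

For an arbitrary sequence $f=(f_n)_{n\geq1}$ and $0\leq i\leq n$, define
\begin{equation}\label{array}
f(n,i):=\sum_{2c+3t\leq i}\frac{(-1)^{c+t}\,y^c\,i^{\underline{2c+3t}}}{c!\,t!\,2^{c+t}}\,f_{n-c-t},\qquad (Df)_n:=f(n,n).
\end{equation}
Note that $f(n,0)=f_n$, and that $D$ is a lower triangular linear map with unit diagonal.

\begin{lmm}\label{rec}
\begin{itemize}
\item[(a)] We have $(DH)_1=1$ and $(DH)_n=0$ for $n\geq2$.
\item[(b)] For every sequence $f$ and $0\leq i<n$,
\[
f(n,i)=f(n,i+1)+y\,i\,f(n-1,i-1)+\tfrac32\,i(i-1)\,f(n-1,i-2),
\]
where terms with a zero coefficient are omitted.
\end{itemize}
\end{lmm}

\begin{proof}
By Lemma~\ref{mixed},
\[
(DH)_n=\sum_Ny^{B(N)}\sum_{c,t\geq0}(-1)^{c+t}\binom{C(N)}{c}\binom{T(N)}{t}.
\]
This is the weight of the networks with no cherry and no trident. For $n\geq2$ there are no such networks, because the last event of a ranking is a cherry or a trident. This proves (a).

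For (b), define polynomials $P_i(X)$ by
\[
\sum_{i\geq0}P_i(X)\frac{x^i}{i!}=\exp\left(x-X\,\frac{yx^2+x^3}{2}\right).
\]
Then $f(n,i)=\sum_kf_{n-k}[X^k]P_i(X)$. Differentiating with respect to $x$ gives
\[
P_{i+1}=P_i-X\left(y\,i\,P_{i-1}+\tfrac32\,i(i-1)P_{i-2}\right),
\]
which is the claim.
\end{proof}

For $m\geq1$, let $W_m=(W_{m,n})_{n\geq1}$ be the sequence for which $(DW_m)_n$ equals $1$ if $n=m$ and $0$ otherwise. Then $W_1=H$, and every sequence $f$ satisfies
\begin{equation}\label{inverse}
f_n=\sum_{m=1}^{n}(Df)_m\,W_{m,n}.
\end{equation}
The array $W_m(n,i)$ from (\ref{array}) vanishes for $n<m$ and equals $1$ for $n=m$. For $n>m$ and $0\leq i<n$, Lemma~\ref{rec}-(b) gives
\begin{equation}\label{forward}
W_m(n,i)=\sum_{j=i}^{n-1}\Big(y\,j\,W_m(n-1,j-1)+\tfrac32\,j(j-1)\,W_m(n-1,j-2)\Big).
\end{equation}
Hence all $W_m(n,i)$ are polynomials in $y$ with nonnegative coefficients.

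\begin{Rem}
By the same inclusion--exclusion, $W_1(n,i)$ is the weight of the networks in which no cherry or trident has all its labels in $\{1,\ldots,i\}$. Thus, (\ref{forward}) adds one event at a time without counting a network twice. It takes the place of the Markov chain used in \cite{BiLaSt,FuLiYu}.
\end{Rem}

The next lemma is an instance of total positivity \cite{Ka}; we give a direct proof.

\begin{lmm}\label{monotone}
Fix $m\geq1$. For $n\geq m$, the ratio $\varrho(n,i):=W_m(n,i)/W_1(n,i)$ is nondecreasing in $i\in\{0,\ldots,n-1\}$ and is at most $1/(y^{m-1}(m-1)!)$. Moreover,
\[
\omega_{m,n}:=W_{m,n}/H_n
\]
is nondecreasing in $n\geq 1$. In particular, it has a finite limit $w_m$.
\end{lmm}

\begin{proof}
By (\ref{forward}), $W_1(n,i)$ is nonincreasing in $i$, and $W_1(n,n-1)\geq y^{n-1}(n-1)!$. This proves the claims about $\varrho$ for $n=m$.

Let $n>m$ and assume that they hold for $n-1$. Divide the $j$-th summand in (\ref{forward}) by the corresponding summand for $W_1$. The quotient equals $\varrho(n-1,0)$ if $j=1$, and it lies between $\varrho(n-1,j-2)$ and $\varrho(n-1,j-1)$ if $j\geq2$. So the quotients are nondecreasing in $j$. Now $\varrho(n,i)$ is the average of the quotients with $j\geq\max\{i,1\}$, with positive weights that do not depend on $i$. It is therefore nondecreasing in $i$ and lies between $\varrho(n-1,0)$ and $\varrho(n-1,n-2)$.

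This completes the induction and also shows that $\varrho(n,0)\geq\varrho(n-1,0)$. Finally, $\omega_{m,n}=\varrho(n,0)$ for $n\geq m$ and $\omega_{m,n}=0$ for $n<m$.
\end{proof}

We can now state the transfer lemma.

\begin{lmm}\label{transfer}
Let $f^+$ and $f^-$ be positive sequences with $f_n^+\sim f_n^-$. Assume that $(Df^+)_n>0$ for all $n\geq1$, and that $(Df^-)_n\leq0$ for all $n>n_0$. Then
\begin{equation}\label{sandwich}
\frac{f_n^+}{H_n}\geq(Df^+)_1,\qquad\frac{f_n^-}{H_n}\leq\sum_{m=1}^{n_0}\frac{|(Df^-)_m|}{y^{m-1}(m-1)!},
\end{equation}
and both ratios converge to
\begin{equation}\label{limit}
L:=\sum_{m\geq1}(Df^+)_m\,w_m=\sum_{m\geq1}(Df^-)_m\,w_m\in(0,\infty).
\end{equation}
\end{lmm}

\begin{proof}
By (\ref{inverse}), we have $f_n^\pm/H_n=\sum_m(Df^\pm)_m\,\omega_{m,n}$. Together with Lemma~\ref{monotone}, this gives (\ref{sandwich}).

By monotone convergence, $f_n^+/H_n$ increases to the first sum in (\ref{limit}), which is positive. It is finite because $f_n^+\sim f_n^-$ and $f_n^-/H_n$ is bounded. So $f_n^-/H_n$ has the same limit. Applying monotone convergence to the terms with $m>n_0$ identifies this limit with the second sum.
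\end{proof}

\section{Number of Networks}\label{sec-count}

In this section, we construct sequences $f^\pm$ to which Lemma~\ref{transfer} applies. We assume that $y\in[1/2,2]$, and all estimates are uniform in $y$. Set
\[
a:=-a_1\qquad\text{and}\qquad A(z):={\rm Ai}(-z).
\]
We use the following standard facts. We have $A''(z)=-zA(z)$, $A(a)=0$ and $A'(a)<0$. The function $A$ is positive on $[0,a)$ and negative on $(a,a+1]$. Moreover,
\begin{equation}\label{airy}
A^{(k)}(z)=\frac{1}{2\pi\ii}\int_{\infty e^{-\ii\pi/3}}^{\infty e^{\ii\pi/3}}u^k\,e^{u^3/3+zu}\,{\rm d}u.
\end{equation}

\paragraph{An Explicit Family.} For $s\geq0$, let
\[
g_n^{(s)}:=(2n)!\left(\frac{27}{16}\right)^n\left(1+\frac{3s}{8}\right)^{-2n-1}.
\]
On these sequences, $D$ can be evaluated exactly.

\begin{lmm}\label{exact}
We have $(Dg^{(s)})_n=\frac83\,6^n\,n!^2\,J_n(s)$, where
\[
J_n(s):=[x^n]\,e^{-yx^2/6}\,p_s(x)^{-n-1},\qquad p_s(x):=s+\frac{8-6x+x^3}{3}.
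\]
Moreover, $J_n(0)>0$ for all $n$.
\end{lmm}

\begin{proof}
Put $q=1+3s/8$, so that $p_s(x)=\frac83(q-3x/4+x^3/8)$. Expanding both factors gives
\[
J_n(s)=\left(\frac38\right)^{n+1}\sum_{r+2c+3t=n}\frac{(-1)^{c+t}\,y^c\,(n+r+t)!}{n!\,r!\,c!\,t!}\;\frac{(3/4)^r}{6^c\,8^t}\;q^{-(n+r+t)-1}.
\]
In each term, $n+r+t=2(n-c-t)$ and $(3/4)^r6^{-c}8^{-t}=(3/4)^n\,2^{-c-t}\,(27/16)^{-c-t}$. Since $6\cdot\frac38\cdot\frac34=\frac{27}{16}$, a comparison with (\ref{array}) proves the identity.

Next, let $P(x)=xp_0(x)$, and let $x(w)$ be its compositional inverse. We have $P'(x)=\frac83(1-x)^2(1+x/2)$. Therefore,
\[
G_y(x):=\frac{e^{-yx^2/6}}{P'(x)}=\frac38\exp\Big(\sum_{k\geq1}\frac{2+(-1/2)^k}{k}\,x^k-\frac{yx^2}{6}\Big)
\]
has positive coefficients for $0\leq y\leq2$. The equation $x'(w)=G_0(x(w))$ shows by induction that $[w^n]x(w)>0$ for $n\geq1$. Substituting $x=x(w)$ in
\begin{equation}\label{cauchy}
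J_n(s)=\frac{1}{2\pi\ii}\oint e^{-yx^2/6}\,\big(xp_s(x)\big)^{-n-1}\,{\rm d}x
\end{equation}
with $s=0$, we obtain $J_n(0)=[w^n]G_y(x(w))>0$.
\end{proof}

The constant $27/16$ was chosen so that two saddle points of (\ref{cauchy}) merge at $x=1$ when $s=0$. As usual in this situation \cite{ChFrUr}, an Airy function appears.

\begin{lmm}\label{saddle}
Let $\ve=(4n+4)^{-1/3}$ and $s=4\ve^2z$.
\begin{itemize}
\item[(a)] Uniformly for $0\leq s\leq1$, we have $J_n(s)={\mathcal O}(e^{-z/(3\ve)})$.
\item[(b)] Uniformly for $0\leq z\leq10a$,
\[
J_n(s)=\ve\,e^{-y/6-z/\ve}\left(A(z)+\ve\Big(\frac{23}{12}z^2A(z)+\frac{2y+1}{6}A'(z)\Big)+{\mathcal O}(\ve^2)\right).
\]
\end{itemize}
\end{lmm}

\begin{proof}
Note that $(n+1)s=z/\ve$. Since $|x^3-6x|\leq7$ for $|x|\leq1$, the polynomial $p_s$ has no zero in the closed unit disc. For $|x|=1$ and $\tau={\rm Re}\,x$, a direct computation gives
\[
9|p_s(x)|^2=9+8(1-\tau)^2(8\tau+13)+s(48-54\tau+24\tau^3)+9s^2.
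\]
Since $54\tau-24\tau^3\leq18\sqrt3<32$ on $[-1,1]$, it follows that
\begin{equation}\label{circle}
|p_s(x)|^2\geq1+s+4(1-\tau)^2,\qquad(|x|=1).
\end{equation}
Integrating over the unit circle and using $(1+s)^{1/2}\geq e^{s/3}$ for $0\leq s\leq1$ proves (a).

For (b), we integrate over the two chords $x=1-v$ with $v=re^{\pm\ii\pi/3}$ and $0\leq r\leq1$, and over the arc of the unit circle with $\tau\leq1/2$. By (\ref{circle}), the arc contributes ${\mathcal O}(2^{-n/2})$. This is negligible because $z/\ve={\mathcal O}(n^{1/3})$. On the chords, we use the identity
\begin{equation}\label{local}
xp_s(x)=1+s-sv-\tfrac43v^3+\tfrac13v^4.
\end{equation}

First, let $r\geq\ve^{9/10}$. Since $s={\mathcal O}(\ve^2)$, the real part of (\ref{local}) is, for large $n$, at least
\[
1+s-\tfrac12sr+\tfrac76r^3\geq1+s+r^3\geq(1+s)(1+r^3/2).
\]
Also, $(1+s)^{-n-1}={\mathcal O}(e^{-z/\ve})$. So this part contributes ${\mathcal O}(e^{-z/\ve}\exp(-\ve^{-3/10}/16))$, which is again negligible.

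On the remaining part, put $v=\ve u$, where $|u|\leq\ve^{-1/10}$. From (\ref{local}) and $n+1=1/(4\ve^3)$,
\[
-(n+1)\log\big(xp_s(x)\big)=-\frac{z}{\ve}+zu+\frac{u^3}{3}+\ve\Big(2z^2-\frac{u^4}{12}\Big)+{\mathcal O}\big(\ve^2(1+|u|^6)\big).
\]
Hence the integrand in (\ref{cauchy}) equals
\[
e^{-y/6-z/\ve}\,e^{u^3/3+zu}\left(1+\ve\Big(2z^2+\frac{yu}{3}-\frac{u^4}{12}\Big)+{\mathcal O}\big(\ve^2(1+|u|^8)\big)\right).
\]
On the two rays, $|e^{u^3/3+zu}|=e^{-|u|^3/3+z|u|/2}$. We may thus integrate the error term and extend the rays to infinity. The sign in ${\rm d}x=-\ve\,{\rm d}u$ turns their orientation into the one in (\ref{airy}). The claim now follows from (\ref{airy}) and $A^{(4)}=z^2A-2A'$.
\end{proof}

\paragraph{Comparison Sequences.} We next average the sequences $g^{(s)}$ over $s$. The weight is chosen so that the average of $J_n$ is concentrated near the first zero of $J_n$. For $\theta\in[-2,0]$, let
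\[
\rho_\theta(s):=s^{\theta-1}\exp\big(-4a^{3/2}s^{-1/2}\big),\qquad M_\theta(\ve):=\int_0^\infty\rho_\theta(s)\,e^{-s/(4\ve^3)}\,{\rm d}s.
\]
The substitution $s=4\ve^2z$ gives
\[
M_\theta(\ve)=(4\ve^2)^\theta\int_0^\infty z^{\theta-1}e^{-\psi(z)/\ve}\,{\rm d}z,\qquad\psi(z):=z+2a^{3/2}z^{-1/2}.
\]
The function $\psi$ is strictly convex, with $\psi(a)=3a$, $\psi'(a)=0$ and $\psi''(a)=3/(2a)$. By Laplace's method, uniformly in $\theta$,
\begin{equation}\label{laplace}
M_\theta(\ve)\sim(4a\ve^2)^\theta\left(\frac{4\pi\ve}{3a}\right)^{1/2}e^{-3a/\ve},\qquad(\ve\rightarrow0).
\end{equation}
Let $Z$ be a random variable with density proportional to $z^{\theta-1}e^{-\psi(z)/\ve}$. Laplace's method also shows that this density is ${\mathcal O}(\ve^{-1/2})$ and that
\begin{equation}\label{Z-mom}
\E(Z-a)^2=\tfrac23a\ve+{\mathcal O}(\ve^{3/2}),\qquad\E|Z-a|^3={\mathcal O}(\ve^{3/2}).
\end{equation}
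Values of $Z$ outside a fixed neighborhood of $a$ contribute an exponentially small amount (in $1/\ve$) to all expectations below.

\begin{lmm}\label{average}
Let $\ve=(4n+4)^{-1/3}$. Uniformly for $\theta\in[-2,0]$,
\[
\int_0^1\rho_\theta(s)J_n(s)\,{\rm d}s=\ve\,e^{-y/6}M_\theta(\ve)\left(\frac{2\theta+y+1}{3}A'(a)\,\ve+{\mathcal O}(\ve^{3/2})\right).
\]
\end{lmm}

\begin{proof}
Integration by parts gives $\E(Z\psi'(Z))=\theta\ve$. Near $a$,
\[
z\psi'(z)=\frac32(z-a)-\frac{3}{8a}(z-a)^2+{\mathcal O}(|z-a|^3).
\]
Together with (\ref{Z-mom}), this yields
\[
\E(Z-a)=\frac{4\theta+1}{6}\,\ve+{\mathcal O}(\ve^{3/2}).
\]

Now consider the integral. Since $\rho_\theta$ is bounded on $(0,1]$, Lemma~\ref{saddle}-(a) shows that the range $z>10a$ contributes ${\mathcal O}(e^{-10a/(3\ve)})$. By (\ref{laplace}), this is exponentially smaller than $M_\theta(\ve)$.

On the range $z\leq10a$, we insert Lemma~\ref{saddle}-(b). Because $A(a)=A''(a)=0$, the expression in the large parentheses there equals
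\[
A'(a)\Big(z-a+\frac{2y+1}{6}\,\ve\Big)+{\mathcal O}\big(|z-a|^3+\ve|z-a|+\ve^2\big).
\]
Taking the expectation with $z=Z$ proves the claim.
\end{proof}

From now on, let $\theta:=-(y+1)/2$, so that the main term in Lemma~\ref{average} vanishes. We perturb the weight slightly in both directions. For $\delta\in(0,1]$, set
\[
f_n^+:=\int_0^\delta(1-s^{1/8})\,\rho_\theta(s)\,g_n^{(s)}\,{\rm d}s,\qquad f_n^-:=\int_0^1(1+s^{1/8})\,\rho_\theta(s)\,g_n^{(s)}\,{\rm d}s.
\]
Both sequences are positive, and their terms are continuous in $y$.

\begin{pro}\label{comparison}
There are $\delta\in(0,1]$ and $n_0$, both independent of $y\in[1/2,2]$, such that $(Df^+)_n>0$ for all $n\geq1$ and $(Df^-)_n<0$ for all $n>n_0$. Moreover, uniformly in $y$,
\begin{equation}\label{f-asymp}
f_n^\pm\sim K(y)\,n^{(y-1)/3}\left(\frac{27}{4}\right)^ne^{3a_1(3n)^{1/3}}\,n!^2,
\end{equation}
where $K$ is a positive continuous function.
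\end{pro}

\begin{proof}
By Lemma~\ref{exact}, $(Df^+)_n$ and $(Df^-)_n$ have the same signs as $F_n^+(\delta)$ and $F_n^-(1)$, respectively, where
\[
F_n^\pm(\delta):=\int_0^\delta\big(\rho_\theta(s)\mp\rho_{\theta+1/8}(s)\big)J_n(s)\,{\rm d}s.
\]
Let $\ve=(4n+4)^{-1/3}$ and $U_n:=\ve e^{-y/6}M_\theta(\ve)$. We apply Lemma~\ref{average} with $\theta$ and with $\theta+1/8$. By (\ref{laplace}), $M_{\theta+1/8}(\ve)\sim(4a\ve^2)^{1/8}M_\theta(\ve)$. Thus,
\begin{equation}\label{sign}
F_n^\pm(1)=\pm(\kappa+o(1))\,\ve^{5/4}\,U_n,\qquad\kappa:=\frac{(4a)^{1/8}\,|A'(a)|}{12}.
\end{equation}
This proves the claim about $Df^-$.

Next, we show that $F_n^+(\delta)>0$ for all $n>n_0$, with $n_0$ independent of $\delta$. By Lemma~\ref{saddle}-(b), there is a constant $b$ such that, for large $n$,
\[
J_n(4\ve^2z)>0\quad\text{if }0\leq z\leq a-b\ve,\qquad J_n(4\ve^2z)<0\quad\text{if }a+b\ve\leq z\leq a+1.
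\]
If $\delta\leq4\ve^2(a-b\ve)$, then the integrand of $F_n^+(\delta)$ is positive and we are done. Otherwise, $F_n^+(1)-F_n^+(\delta)$ is at most the integral of $\rho_\theta|J_n|$ over those $s\leq1$ for which $|z-a|\leq b\ve$ or $z\geq a+1$.
\begin{itemize}
\item On the first range, the expression in the large parentheses of Lemma~\ref{saddle}-(b) is ${\mathcal O}(\ve)$, and ${\mathbb P}(|Z-a|\leq b\ve)={\mathcal O}(\ve^{1/2})$. So this range contributes ${\mathcal O}(\ve^{3/2}U_n)$.
\item The contribution of the second range is exponentially smaller than $U_n$. This follows from Lemma~\ref{saddle}-(b) for $z\leq10a$ and from Lemma~\ref{saddle}-(a) for $z>10a$.
\end{itemize}
Neither bound depends on $\delta$. Hence (\ref{sign}) gives $F_n^+(\delta)\geq(\kappa+o(1))\ve^{5/4}U_n>0$.

It remains to treat $n\leq n_0$. The function $J_n(s)$ is continuous in $(s,y)$, and it is positive at $s=0$ by Lemma~\ref{exact}. So we can choose $\delta$ such that $J_n(s)>0$ for all $s\leq\delta$, $n\leq n_0$ and $y\in[1/2,2]$. Then $F_n^+(\delta)>0$ for these $n$ as well.

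Finally, we prove (\ref{f-asymp}). This time, put $\ve=(3n)^{-1/3}$ and $s=4\ve^2z$. For $z\leq10a$,
\[
(1\mp s^{1/8})(1+3s/8)^{-2n-1}=e^{-z/\ve}(1+o(1)).
\]
For all $s\leq1$, we have $(1+3s/8)^{-2n-1}\leq e^{-ns/2}=e^{-2z/(3\ve)}$, so the range $z>10a$ is negligible. Thus,
\[
f_n^\pm\sim(2n)!\,(27/16)^n\,M_\theta\big((3n)^{-1/3}\big).
\]
We now use (\ref{laplace}) and $(2n)!\sim4^nn!^2/\sqrt{\pi n}$. The resulting exponent of $n$ is $-\frac12-\frac{2\theta}{3}-\frac16=\frac{y-1}{3}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Take $y=1$. By Proposition~\ref{comparison}, the sequences $f^\pm$ satisfy the assumptions of Lemma~\ref{transfer}. Hence $H_n\sim f_n^+/L$, and (\ref{f-asymp}) gives the result with $\gamma=K(1)/L$.
\end{proof}

The bounds in (\ref{sandwich}) are positive and continuous in $y$. So we have also proved that
\begin{equation}\label{uniform}
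H_n(y)=\Theta\big(n^{(y-1)/3}H_n(1)\big),\qquad\text{uniformly for }y\in[1/2,2].
\end{equation}

\section{Limit Laws}\label{sec-laws}

We now prove Theorem~\ref{thm-pat} and then Theorem~\ref{thm-ret}.

\paragraph{Cherries and Tridents.} For the tridents, we use the following form of the method of moments.

\begin{lmm}[Gao and Wormald; \cite{GaWo}, Theorem 1]\label{GW}
Let $0<\mu_n\rightarrow\infty$, $s_n>-1/\mu_n$ and $\sigma_n^2=\mu_n+\mu_n^2s_n$, and assume that $\mu_n=o(\sigma_n^3)$. Let $X_n$ be nonnegative random variables such that, for some constants $c'>c>0$,
\[
\E(X_n^{\underline{k}})\sim\mu_n^k\exp(k^2s_n/2)
\]
uniformly for the integers $k$ with $c\mu_n/\sigma_n\leq k\leq c'\mu_n/\sigma_n$. Then $(X_n-\mu_n)/\sigma_n\stackrel{d}{\longrightarrow}N(0,1)$.
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{thm-pat}]
Let $y=1$ and $k={\mathcal O}(\sqrt n)$. Then $n^{1/3}-(n-k)^{1/3}={\mathcal O}(n^{-1/6})$ and $n^{\underline{k}}\sim n^ke^{-k^2/(2n)}$. By Theorem~\ref{thm-count}, uniformly in $k$,
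\[
\frac{H_{n-k}}{H_n}\sim\left(\frac{4}{27n^2}\right)^ke^{k^2/n}.
\]
For fixed $k$, Lemma~\ref{mixed} gives
\[
\E(C_n^{\underline{k}})=\frac{n^{\underline{2k}}}{2^k}\cdot\frac{H_{n-k}}{H_n}\longrightarrow\left(\frac{2}{27}\right)^k,
\]
which proves the Poisson limit law. In the same way, uniformly for $k={\mathcal O}(\sqrt n)$,
\[
\E(T_n^{\underline{k}})=\frac{n^{\underline{3k}}}{2^k}\cdot\frac{H_{n-k}}{H_n}\sim\left(\frac{2n}{27}\right)^k\exp\left(-\frac{7k^2}{2n}\right).
\]
Thus, Lemma~\ref{GW} applies with $\mu_n=2n/27$, $s_n=-7/n$ and $\sigma_n^2=26n/729$.
\end{proof}

\paragraph{Branching Events.} Fix $u\in{\mathbb R}$, and put
\[
\lambda_n:=\tfrac13\log n,\qquad y_n:=\exp\big(u/\sqrt{\lambda_n}\big).
\]
We need the asymptotics of $H_n(y_n)$, whereas Lemma~\ref{transfer} concerns a fixed value of $y$. The following lemma closes this gap.

\begin{lmm}\label{moving}
For each fixed $m$, we have $\omega_{m,n}(y_n)\rightarrow w_m(1)$ as $n\rightarrow\infty$.
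\end{lmm}

\begin{proof}
Fix $M\geq m$. Iterating (\ref{forward}) shows that, for $n>M$ and $k\in\{1,m\}$,
\[
W_{k,n}=\sum_{i=0}^{M-1}W_k(M,i)\,V_{i,n}(y),
\]
where the $V_{i,n}$ are polynomials with nonnegative coefficients that do not depend on $k$.

Let $v_i(y)$ be the product of $V_{i,n}(y)$ and the value of $W_1(M,i)$ at $1$. By Lemma~\ref{monotone}, the value of $\varrho(M,i)$ at $1$ can be written as $\omega_{m,M}(1)+\Delta_i$ with $0\leq\Delta_i\leq1$. The finitely many polynomials $W_k(M,i)$ are positive at $1$. Hence, as $y\rightarrow1$ and uniformly in $n$,
\begin{equation}\label{split}
H_n(y)\sim\sum_iv_i(y),\qquad W_{m,n}(y)\sim\sum_i\big(\omega_{m,M}(1)+\Delta_i\big)\,v_i(y).
\end{equation}
At $y=1$ these relations are equalities. With $\eta_M:=w_m(1)-\omega_{m,M}(1)$, they give
\[
\sum_i\Delta_iv_i(1)=\big(\omega_{m,n}(1)-\omega_{m,M}(1)\big)H_n(1)\leq\eta_MH_n(1).
\]
Since $v_i$ has nonnegative coefficients, $v_i(y)^2\leq v_i(1)v_i(y^2)$ by the Cauchy--Schwarz inequality. A second application of this inequality yields
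\[
\sum_i\Delta_iv_i(y_n)\leq\Big(\sum_i\Delta_iv_i(1)\Big)^{1/2}\Big(\sum_iv_i(y_n^2)\Big)^{1/2}\leq(1+o(1))\big(\eta_MH_n(1)H_n(y_n^2)\big)^{1/2}.
\]
By (\ref{uniform}),
\[
\frac{H_n(1)H_n(y_n^2)}{H_n(y_n)^2}={\mathcal O}\big(e^{\lambda_n(y_n-1)^2}\big)={\mathcal O}(1),
\]
with a constant that does not depend on $M$. Therefore, (\ref{split}) implies that
\[
\limsup_{n\rightarrow\infty}\big|\omega_{m,n}(y_n)-\omega_{m,M}(1)\big|={\mathcal O}\big(\sqrt{\eta_M}\big).
\]
Letting $M\rightarrow\infty$ proves the claim, since $\eta_M\rightarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ret}]
Fix $M>n_0$. By (\ref{inverse}) and Proposition~\ref{comparison}, we have at $y=y_n$, for large $n$,
\[
\frac{f_n^+}{H_n}\geq\sum_{m\leq M}(Df^+)_m\,\omega_{m,n},\qquad\frac{f_n^-}{H_n}\leq\sum_{m\leq M}(Df^-)_m\,\omega_{m,n}.
\]
The terms $(Df^\pm)_m$ are continuous in $y$. So by Lemma~\ref{moving}, the right-hand sides converge, as $n\rightarrow\infty$, to partial sums of the two series in (\ref{limit}) at $y=1$. As $M\rightarrow\infty$, both partial sums tend to $L=K(1)/\gamma$. Since $f_n^+\sim f_n^-$ uniformly in $y$, we conclude that $H_n(y_n)\sim f_n^+(y_n)/L$.

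Now (\ref{f-asymp}) and the continuity of $K$ give
\[
\E\big(y_n^{B_n}\big)=\frac{H_n(y_n)}{H_n(1)}\sim e^{\lambda_n(y_n-1)}\sim e^{u\sqrt{\lambda_n}+u^2/2}.
\]
Thus, the moment generating function of $(B_n-\lambda_n)/\sqrt{\lambda_n}$ converges to $e^{u^2/2}$ for every real $u$. This implies the claimed limit law.
\end{proof}

\section{Conclusion}\label{con}

We determined the asymptotic number of temporal tree-child networks, together with the limit laws of their numbers of reticulation nodes, cherries and tridents. The class is exponentially small among all tree-child networks. Nevertheless, its typical members have only about $\frac13\log n$ events which are not reticulations.

Our proof gives neither a closed form for $\gamma$ nor an error term, because the limit in Lemma~\ref{transfer} is obtained by monotonicity. On the other hand, the expansions in Lemma~\ref{saddle} and Lemma~\ref{average} proceed in powers of $n^{-1/3}$. This suggests the following analogue of the result of \cite{Airy}, which we have not proved.

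\begin{conj}
There are constants $d_1,d_2,\ldots$ such that $H_n$ has the complete asymptotic expansion
\[
H_n\sim\gamma\left(\frac{27}{4}\right)^ne^{3a_1(3n)^{1/3}}\,n!^2\,\Big(1+\sum_{j\geq1}d_j\,n^{-j/3}\Big).
\]
\end{conj}

A second question concerns networks with a prescribed number $k$ of reticulation nodes. Recurrence (\ref{forward}) gives their exact number, which is the coefficient of $y^{n-1-k}$ in $H_n(y)$. The asymptotics for small $k$ is known from \cite{FuStZh}, and Theorem~\ref{thm-ret} locates the values of $k$ that dominate the count. The range in between, for instance $k\sim\alpha n$ with $0<\alpha<1$, would require an analysis in which $y$ grows with $n$, and it remains open.

\end{document}
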